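\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\der}{{\mathrm d}}
\newcommand{\csmooth}{\mathcal{D}}
\newcommand{\cdistr}{\mathcal{E}'}
\newcommand{\distr}{\mathcal{D}'}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diver}{div}

\title[A short proof for X-ray tomography of one-forms]{A short proof of uniqueness in X-ray tomography of one-forms with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilmavirta and M\"onkk\"onen proved that a compactly supported one-form is exact if it is closed in a nonempty open set and the normal operator of its X-ray transform vanishes to infinite order at a point of that set. We give a short self-contained proof of this theorem and of the resulting partial data theorem, both for distributions. Unique continuation enters only through the analyticity of harmonic functions.
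\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $n\geq 2$. The X-ray transform of a one-form~$f$ on~$\R^n$ assigns to each oriented line~$\gamma$ the number
\begin{equation}
X_1f(\gamma)=\int_\gamma f.
\end{equation}
It annihilates the differentials of compactly supported functions, so at best it determines~$f$ up to such a differential.

In the partial data problem only the lines through a nonempty open set~$V$ are available, and the curl~$\der f$ is known in~$V$. Ilmavirta and M\"onkk\"onen~\cite{IM21} showed that no further ambiguity arises. They derived this from a unique continuation property of the normal operator $N_1=X_1^*X_1$. Their argument reduces the question to scalar fields, and the main difficulty lies in the scalar theorem, which they quote from~\cite{IM20}.

We give a complete proof, scalar theorem included, in about a page. The curl of~$N_1f$ is a multiple of $\abs{x}^{1-n}\ast\der f$, and $\abs{x}^{1-n}$ is the Newtonian kernel of~$\R^{n+1}$ restricted to a hyperplane. Over the set~$V$ the curl of~$N_1f$ therefore extends to a harmonic function of $n+1$ variables which is even in the new variable. Such a function is determined by the Taylor series of its restriction at one point, and its normal derivative on the hyperplane gives back~$\der f$.

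The theorems are stated in section~\ref{sec:main}, and section~\ref{sec:related} compares the proof with earlier ones. Section~\ref{sec:prelim} fixes the definitions and section~\ref{sec:proofs} contains the proofs.

\subsection{Main results}
\label{sec:main}

We regard one-forms as $n$-tuples $f=(f_1,\dotsc,f_n)$ and write $(\der f)_{ij}=\partial_if_j-\partial_jf_i$. The components belong to~$\cdistr(\R^n)$, the space of distributions with compact support. A function or a form \emph{vanishes to infinite order} at~$x_0$ if it is smooth near~$x_0$ and its Taylor series at~$x_0$ is zero.

The first theorem is~\cite[Theorem 1.1]{IM21}, together with the three supplements given there: the smoothness of~$N_1f$, the weaker hypothesis on $\der(N_1f)$, and the support of the potential.

\begin{theorem}
\label{thm:ucp}
Suppose that $f\in(\cdistr(\R^n))^n$ is closed in a nonempty open set $V\subset\R^n$. Then~$N_1f$ is smooth in~$V$. If~$N_1f$, or merely $\der(N_1f)$, vanishes to infinite order at some $x_0\in V$, then $f=\der\phi$ for a distribution $\phi\in\cdistr(\R^n)$ supported in the convex hull of~$\spt(f)$.
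\end{theorem}

The second one is the partial data result~\cite[Theorem 1.2]{IM21}.

\begin{theorem}
\label{thm:partial}
Suppose that $f\in(\cdistr(\R^n))^n$ is closed in a nonempty open set $V\subset\R^n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $X_1f$ vanishes in the set of lines that meet~$V$.
\item[(b)] $f=\der\phi$ for a distribution $\phi\in\cdistr(\R^n)$.
\end{enumerate}
In this case~$\phi$ is supported in the convex hull of~$\spt(f)$.
\end{theorem}

The results of~\cite{IM21} on bounded domains, matrix weights and the transverse ray transform are deduced there from these two theorems, and we do not repeat the deductions.

\subsection{Related results}
\label{sec:related}

The proof of theorem~\ref{thm:ucp} in~\cite{IM21} combines the identity~\eqref{eq:curl} below with two quoted results: the Poincar\'e lemma for distributions, and the scalar theorem~\cite[Theorem 1.1]{IM20}. A second proof of theorem~\ref{thm:partial}, by Stokes' theorem and mollification, also ends in a scalar theorem of~\cite{IM20}. The extensions to other local conditions~\cite{IM22} and to tensor fields~\cite{AKS22,IKS} likewise rest on unique continuation for Riesz potentials or fractional Laplacians. We take the identity~\eqref{eq:curl} and its derivation from~\cite{IM21}. The simplification is in the remaining steps, above all the scalar one.

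Unique continuation for Riesz potentials goes back to Riesz~\cite{Riesz}. In~\cite{IM20} one first shows that the derivatives of the kernel span all products of the kernel with polynomials in $x/\abs{x}^2$. One then pulls the distribution back by the Kelvin transform and uses the density of polynomials in~$C^\infty$. The recent elementary proof of Berger and Schilling~\cite{BS26} for the fractional Laplacian has a similar plan, with an induction on derivatives of the kernel followed by the Stone--Weierstrass theorem. Other proofs use Carleman estimates for the Caffarelli--Silvestre extension~\cite{GSU20} or moments of the heat semigroup~\cite{FGKU}. These methods cover a range of exponents. Ours is limited to the exponent $1-n$, which is the only one needed here, and in return it requires no spanning lemma, change of variables, polynomial approximation or Carleman estimate.

The idea of adding a variable is classical. The link between uniqueness for potentials and the Cauchy problem for the Laplace equation is discussed by J\"oricke and Havin~\cite{JH79,HJ94}. It is also well known that $(-\Delta)^{1/2}$ is the Dirichlet-to-Neumann map of a half-space~\cite{CS07}, which turns its unique continuation into uniqueness from Cauchy data on an open piece of the boundary (see~\cite{Salo}). This is the closest predecessor of lemma~\ref{lma:scalar}. Instead of solving a boundary value problem we write down the single layer potential, which is already harmonic across~$V$. The point~$x_0$ is then an interior point. Thus no Sobolev traces, reflection principle or boundary uniqueness theorem are needed, and distributions and vanishing at a single point are handled directly. We have not found this argument in the literature on ray transforms.

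Two smaller steps are also shortened. The smoothness of~$N_1f$, obtained in~\cite{IM21} from a local potential and a cutoff, is read off from formula~\eqref{eq:smooth}. The potential~$\phi$ is obtained by the familiar device of integrating along half-lines.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Distributions and harmonic functions}

We write $\csmooth(\R^n)$ for the test functions and $\distr(\R^n)$ for the distributions. Let $g\in\cdistr(\R^n)$ and $k\in\distr(\R^n)$. We use the following basic rules~\cite[Chapters 2 and 4]{Hormander}. A derivative of $k\ast g$ may be placed on either factor, and $\spt(k\ast g)\subset\spt(k)+\spt(g)$. The pairing $\ip{g}{\varphi}$ is defined whenever~$\varphi$ is smooth near~$\spt(g)$, and it may be differentiated with respect to smooth parameters in~$\varphi$. If~$k$ is smooth away from the origin, then outside~$\spt(g)$ the convolution $k\ast g$ is the smooth function $x\mapsto\ip{g}{k(x-\cdot)}$.

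The only other result we quote is that harmonic functions are real analytic~\cite[Chapter 1]{ABR}. In particular, a harmonic function in a connected open set is zero if it vanishes to infinite order at one point of the set.

\subsection{The X-ray transform of one-forms}

The oriented lines form the manifold $\Gamma=\{(z,\theta):\theta\in S^{n-1},\ z\perp\theta\}$. For $\eta\in(\csmooth(\R^n))^n$ and $\psi\in C^\infty(\Gamma)$ one sets
\begin{align}
X_1\eta(z,\theta)&=\int_\R\theta\cdot\eta(z+s\theta)\,\der s,\\
\label{eq:adjoint}
X_1^*\psi(x)&=\int_{S^{n-1}}\theta\,\psi(x-(x\cdot\theta)\theta,\theta)\,\der\theta.
\end{align}
For $f\in(\cdistr(\R^n))^n$ the transform and its normal operator are defined by
\begin{equation}
\ip{X_1f}{\psi}=\ip{f}{X_1^*\psi},
\qquad
\ip{N_1f}{\eta}=\ip{X_1f}{X_1\eta}.
\end{equation}
When~$f$ is smooth, $N_1f(x)=\int_{S^{n-1}}\int_\R\theta\,(\theta\cdot f(x+s\theta))\,\der s\,\der\theta$, and polar coordinates give
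\begin{equation}
\label{eq:normal}
(N_1f)_i=2\sum_{j=1}^n\frac{x_ix_j}{\abs{x}^{n+1}}\ast f_j.
\end{equation}
The kernel is even in~$x$ and symmetric in $i,j$, so by duality~\eqref{eq:normal} holds for every $f\in(\cdistr(\R^n))^n$.

\section{Proofs of the main results}
\label{sec:proofs}

We write $h(x)=\abs{x}^{1-n}$ for $x\in\R^n\setminus\{0\}$.

\subsection{Unique continuation of the normal operator}

The first lemma is the scalar theorem of~\cite{IM20} for the kernel~$h$.

\begin{lemma}
\label{lma:scalar}
If $g\in\cdistr(\R^n)$ vanishes in an open ball~$B$ and $h\ast g$ vanishes to infinite order at $x_0\in B$, then $g=0$.
\end{lemma}

\begin{proof}
The Newtonian kernel $\Phi(x,t)=(\abs{x}^2+t^2)^{(1-n)/2}$ is harmonic in $\R^{n+1}\setminus\{0\}$. As~$\spt(g)$ does not meet~$B$, the function
\begin{equation}
u(x,t)=\ip{g}{\Phi(x-\cdot,t)}
\end{equation}
is defined and harmonic in the connected open set $(B\times\R)\cup\{t>0\}$. In $B\times\R$ it is even in~$t$, and $u(x,0)=(h\ast g)(x)$. For all $\beta\in\N^n$ and $m\geq0$, evenness and the equation $\partial_t^2u=-\Delta_xu$ give
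\begin{equation}
\begin{split}
\partial_x^\beta\partial_t^{2m+1}u(x_0,0)&=0,\\
\partial_x^\beta\partial_t^{2m}u(x_0,0)&=\partial^\beta(-\Delta)^m(h\ast g)(x_0)=0.
\end{split}
\end{equation}
Hence $u=0$ by analyticity.

For $t>0$ we have $\partial_t\Phi(\cdot,t)=(1-n)p_t$, where $p_t(x)=t^{-n}p(x/t)$ and $p(x)=(1+\abs{x}^2)^{-(n+1)/2}$. So $\partial_tu=0$ means that $p_t\ast g=0$. The function~$p$ is even and has a finite integral $c>0$. Thus for $\varphi\in\csmooth(\R^n)$ we have $p_t\ast\varphi\to c\varphi$ uniformly with all derivatives as $t\to0$, and
\begin{equation}
c\ip{g}{\varphi}=\lim_{t\to0}\ip{g}{p_t\ast\varphi}=\lim_{t\to0}\ip{p_t\ast g}{\varphi}=0.
\end{equation}
Therefore $g=0$.
\end{proof}

The second lemma is the Poincar\'e lemma with compact supports.

\begin{lemma}
\label{lma:potential}
If $f\in(\cdistr(\R^n))^n$ and $\der f=0$, then $f=\der\phi$ for a distribution~$\phi$ supported in the convex hull~$C$ of~$\spt(f)$.
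\end{lemma}

\begin{proof}
Let~$E$ be the length measure on the half-line $\{se_1:s\geq0\}$, so that $\partial_1E=\delta_0$. Then $\phi=E\ast f_1$ satisfies
\begin{equation}
\partial_j\phi=E\ast\partial_jf_1=E\ast\partial_1f_j=f_j.
\end{equation}
In particular~$\phi$ is constant in $\R^n\setminus C$, which is connected since $n\geq2$. The constant is zero because $\spt(\phi)\subset\spt(E)+C$ lies in a half-space.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:ucp}]
By the product rule
\begin{equation}
\label{eq:kernel}
\partial_i(x_jh)=\delta_{ij}h-(n-1)\frac{x_ix_j}{\abs{x}^{n+1}}.
\end{equation}
This also holds in $\distr(\R^n)$: the right-hand side is locally integrable, and integration by parts outside the ball $\abs{x}\leq\varepsilon$ leaves a boundary term of size $O(\varepsilon)$. Substitution into~\eqref{eq:normal} gives
\begin{equation}
\label{eq:split}
\frac{n-1}{2}(N_1f)_i=h\ast f_i-\partial_i\sum_{j=1}^n(x_jh)\ast f_j.
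\end{equation}
The trace of~\eqref{eq:kernel} is $\sum_j\partial_j(x_jh)=h$, so~\eqref{eq:split} can be written as
\begin{equation}
\label{eq:smooth}
\frac{n-1}{2}(N_1f)_i=\sum_{j=1}^n(x_jh)\ast(\der f)_{ji}.
\end{equation}
This shows that~$N_1f$ is smooth in~$V$.

The last term of~\eqref{eq:split} is a gradient, and therefore
\begin{equation}
\label{eq:curl}
\frac{n-1}{2}(\der(N_1f))_{ij}=h\ast(\der f)_{ij}.
\end{equation}
Under either hypothesis the left-hand side vanishes to infinite order at~$x_0$. Lemma~\ref{lma:scalar}, applied to each $g=(\der f)_{ij}$ and a ball $B\subset V$ around~$x_0$, gives $\der f=0$. Lemma~\ref{lma:potential} provides the potential.
\end{proof}

\subsection{The partial data problem}

It remains to pass from~$N_1$ to~$X_1$, which is done by duality as in~\cite{IM20,IM21}.

\begin{proof}[Proof of theorem~\ref{thm:partial}]
Assume (a). If $\eta\in(\csmooth(V))^n$, then~$X_1\eta$ is supported in a compact set of lines meeting~$V$, so $\ip{N_1f}{\eta}=\ip{X_1f}{X_1\eta}=0$. Thus $N_1f|_V=0$, and theorem~\ref{thm:ucp} gives (b). It also gives the claim on the support, since a compactly supported potential is unique.

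Assume (b). The function $x\mapsto\psi(x-(x\cdot\theta)\theta,\theta)$ in~\eqref{eq:adjoint} is constant in the direction~$\theta$, whence $\diver(X_1^*\psi)=0$. Consequently $\ip{X_1f}{\psi}=-\ip{\phi}{\diver(X_1^*\psi)}=0$ for all $\psi\in C^\infty(\Gamma)$, and (a) follows.
\end{proof}

\end{document}
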